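\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{A short proof of global existence for a parabolic degenerate coupled system arising from biology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li\c{t}canu and Morales-Rodrigo on global classical solutions of a taxis system with a non-diffusing attractant in a bounded planar domain. The known Lyapunov function leads directly to an $H^1$ bound, and a single Schauder estimate turns this bound into a bound for the full H\"older norm. No iteration, $L^p$ parabolic theory or local existence theorem is needed. The H\"older bound is uniform in time, and the asymptotic behavior of the solution follows from it.
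\end{abstract}

\section{Introduction}

Cells often move up the gradient of a substance which they consume and which does not diffuse. Bacterial bands \cite{KS}, angiogenesis and the invasion of tissue by a tumor have all been modeled in this way. We consider the problem
\begin{align}
&u_t=\Delta u-\nabla\cdot(u\nabla w)+\delta u(1-u) && x\in\Omega,\ t>0, \label{eq1}\\
&w_t=-w^\beta u && x\in\Omega,\ t>0, \label{eq2}\\
&\frac{\partial u}{\partial\eta}-u\frac{\partial w}{\partial\eta}=0 && x\in\partial\Omega,\ t>0, \label{bc}\\
&u(x,0)=u_0(x),\quad w(x,0)=w_0(x) && x\in\Omega. \label{ic}
\end{align}
Here $u$ is the cell density, $w$ is the density of the attractant, $\delta\geqslant0$, $\beta\geqslant1$, and $\Omega\subset\mathbb R^2$ is a bounded domain with outward unit normal $\eta$.

Rascle \cite{R} studied a version of this system as an integro-differential equation for $u$. He obtained classical solutions which are local in time in general and global in one space dimension. Corrias, Perthame and Zaag \cite{CPZ1,CPZ2} used a Lyapunov function to construct global weak solutions in the whole space when $\delta=0$.

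Global classical solvability of \eqref{eq1}--\eqref{ic} in two dimensions is due to Li\c{t}canu and Morales-Rodrigo \cite[Theorem 4.1]{LM}. They construct a local solution and continue it by a chain of estimates for $v=ue^{-w}$. Starting from the Lyapunov function, they bound $v$ in every $L^p$ by induction, and in $L^\infty$ by a level set iteration. They then estimate $\nabla v$, $\Delta v$, $\nabla w$ and $\Delta w$, apply the $W^{2,1}_p$ theory, and finish with a bootstrap in H\"older spaces.

Later work on related systems has kept much of this scheme. For instance, Heihoff \cite{H} treats a model with $\beta=1$, a logistic source and a diffusion tensor by combining a local theory, a Moser iteration and a $W^{1,4}$ estimate for $w$. For models with an additional diffusing signal see \cite{TW,PW}. The recent paper \cite{MX} shortens the estimates for one such model by means of a coupled functional, and concludes with semigroup estimates and a continuation criterion.

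Our aim is to prove the theorem of \cite{LM} from three estimates.
\begin{enumerate}
\item The Lyapunov function bounds $v$ in $L^2$ of space and time.
\item This suffices to close the $H^1$ energy inequality for $v$. No previous $L^\infty$ bound is needed, and no derivative of $w$ has to be estimated.
\item In the plane, an $H^1$ bound has the same scaling as an $L^\infty$ bound. Since $w$ is a function of a time primitive of $v$, the Schauder estimate for the heat equation then becomes a \emph{linear} Gronwall inequality for a power of the H\"older norm of $v$.
\end{enumerate}
The Leray--Schauder theorem then gives the solution on any time interval at once. The same estimates bound the H\"older norms on the whole half-line $t\geqslant0$, whereas the H\"older bounds derived in \cite{LM} depend on time.

Several ingredients are not ours. The substitution $v=ue^{-w}$ is standard \cite{FT,LM}, the use of a time primitive goes back to \cite{R}, and the Lyapunov function is that of \cite{CPZ2,LM}. An $H^1$ energy identity appears in \cite[Section 4.4]{LM}, where it is used after the $L^\infty$ bound; we close it as Ladyzhenskaya did for the planar Navier--Stokes equations \cite{L}. Absorbing lower order terms in a Schauder estimate by interpolation is classical, and Schauder estimates were combined with a fixed point theorem for another taxis system in \cite{WW}. Deducing the decay of $w$ from a lower bound on $v$ follows \cite[Section 5]{LM}. Our contribution is the route through steps 2 and 3, which we have not found in the literature. No result of \cite{LM} is used below.

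Section \ref{prelim} contains the notation and the classical tools. In Section \ref{scalar} we reduce the system to one equation and prove uniqueness. The main theorem is stated and proved in Section \ref{global}. Section \ref{asymptotic} deals with the behavior as $t\to\infty$.

\section{Preliminaries}\label{prelim}

Throughout, $0<l<1$, $\Omega\subset\mathbb R^2$ is a bounded domain with $\partial\Omega\in C^{l+2}$, and $\Omega_T=\Omega\times(0,T)$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $|\cdot|^{(k+l)}_\Omega$ for that of $C^{k+l}(\overline\Omega)$. The parabolic distance between $P=(x,t)$ and $P'=(x',t')$ is $d=|x-x'|+|t-t'|^{1/2}$. The spaces $C^{l,l/2}(\overline\Omega_T)$ and $C^{l+2,l/2+1}(\overline\Omega_T)$ carry the norms
\begin{align*}
|f|^{(l)}_{\Omega_T}&=\sup|f|+\sup\frac{|f(P)-f(P')|}{d^{\,l}},\\
|f|^{(l+2)}_{\Omega_T}&=\sup|f|+\sup|\nabla f|+|D^2f|^{(l)}_{\Omega_T}+|f_t|^{(l)}_{\Omega_T}
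+\sup\frac{|\nabla f(x,t)-\nabla f(x,t')|}{|t-t'|^{(l+1)/2}} .
\end{align*}

We quote two theorems. The first consists of \cite[Chapter IV, Theorem 5.3]{LSU} and the maximum principle with Hopf's lemma \cite[Chapter 3]{PrW}.

\begin{theorem}\label{linear}
Let $T<\infty$, let $b_1,b_2,c,F\in C^{l,l/2}(\overline\Omega_T)$, and let $v_0\in C^{l+2}(\overline\Omega)$ satisfy $\partial v_0/\partial\eta=0$. Then the problem
\[
v_t=\Delta v+b\cdot\nabla v+cv+F,\qquad \partial v/\partial\eta=0,\qquad v(\cdot,0)=v_0
\]
has a unique classical solution, and
\[
|v|^{(l+2)}_{\Omega_T}\leqslant C\big(|v_0|^{(l+2)}_\Omega+|F|^{(l)}_{\Omega_T}\big),
\]
where $C$ depends only on $\Omega,l,T$ and a bound for the norms of $b$ and $c$. If $F\geqslant0$ and $v_0\geqslant0$, then $v\geqslant0$. If moreover $v_0\not\equiv0$, then $v>0$ on $\overline\Omega\times(0,T]$.
\end{theorem}

\begin{theorem}[Leray--Schauder, {\cite[Theorem 11.3]{GT}}]\label{LS}
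Let $S$ be a continuous map of a Banach space into itself which sends bounded sets to relatively compact sets. If the solutions of $v=\sigma S(v)$, $0\leqslant\sigma\leqslant1$, form a bounded set, then $S$ has a fixed point.
\end{theorem}

The next two lemmas are standard as well. We include their proofs.

\begin{lemma}\label{schauder}
If $v\in C^{l+2,l/2+1}(\overline\Omega_T)$, $\partial v/\partial\eta=0$ and $F=v_t-\Delta v$, then
\[
|v|^{(l+2)}_{\Omega_T}\leqslant C\big(|v(\cdot,0)|^{(l+2)}_\Omega+|F|^{(l)}_{\Omega_T}+|v|^{(l)}_{\Omega_T}\big)
\]
with $C$ independent of $T$.
\end{lemma}

\begin{proof}
Theorem \ref{linear} on $\Omega_2$ gives the bound up to time $\min\{T,2\}$; if $T<2$, extend $F$ by $F(\cdot,T)$. For $0\leqslant s\leqslant T-2$, apply it on $(s,s+2)$ to $(t-s)v$, which has zero initial value and right-hand side $(t-s)F+v$. This gives the bound on $[s+1,s+2]$. Differences with $|t-t'|>1$ are controlled by the supremum norms.
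\end{proof}

\begin{lemma}\label{interp}
For $f\in C^{l+1}(\overline\Omega)$ and $0<r\leqslant1$,
\begin{align}
\|f\|_\infty&\leqslant C\big(r^{-1}\|f\|_2+r\|\nabla f\|_\infty\big),\label{int0}\\
\|f\|_\infty+r\|\nabla f\|_\infty&\leqslant C\big(r^{-1}\|f\|_2+r^{l+1}|\nabla f|^{(l)}_\Omega\big).\label{int1}
\end{align}
\end{lemma}

\begin{proof}
For $x\in\overline\Omega$, the set $\Omega\cap B_r(x)$ contains a disc $B$ of radius $cr$, where $c=c(\Omega)>0$. By scaling, every affine function $p$ satisfies $|p(x)|+r|\nabla p|\leqslant Cr^{-1}\|p\|_{L^2(B)}$. Take for $p$ the Taylor polynomial of $f$ at $x$ of degree $0$ or $1$. On $B$ it differs from $f$ by at most $Cr\|\nabla f\|_\infty$ or $Cr^{l+1}|\nabla f|^{(l)}_\Omega$, respectively.
\end{proof}

We shall also use the planar Sobolev inequality
\begin{equation}\label{sob}
\|f\|_2\leqslant C\big(\|\nabla f\|_1+\|f\|_1\big).
\end{equation}
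Applied to $f^2$, it gives Ladyzhenskaya's inequality $\|f\|_4^2\leqslant C\|f\|_2\|f\|_{H^1}$. Finally, if $\rho\in C^1(\overline\Omega_T)$, $v\in C^{2,1}(\overline\Omega_T)$ and $\partial v/\partial\eta=0$, then
\begin{equation}\label{diff}
\frac d{dt}\int_\Omega\rho|\nabla v|^2=\int_\Omega\rho_t|\nabla v|^2-2\int_\Omega v_t\,\nabla\cdot(\rho\nabla v).
\end{equation}
To see this, integrate by parts in the difference quotient before passing to the limit. The existence of $\nabla v_t$ is not required.

\section{Reduction to one equation and uniqueness of classical solutions}\label{scalar}

We assume from now on that
\begin{equation}\label{data}
u_0,w_0\in C^{l+2}(\overline\Omega),\qquad u_0\geqslant0,\ \ w_0>0\ \text{ on }\overline\Omega,\qquad
\frac{\partial u_0}{\partial\eta}=u_0\frac{\partial w_0}{\partial\eta}\ \text{ on }\partial\Omega .
\end{equation}
These are the conditions under which the solution is constructed in \cite[Section 3]{LM}. Put
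\[
K=\max w_0,\qquad g(s)=s^\beta e^s,\qquad h(s)=(s^\beta-\delta)e^s .
\]
Since $\beta\geqslant1$, both $g$ and $h$ belong to $C^1([0,K])$. In terms of $v=ue^{-w}$ and $v_0=u_0e^{-w_0}$, problem \eqref{eq1}--\eqref{ic} reads
\begin{gather}
v_t=\Delta v+\nabla w\cdot\nabla v+\delta v+h(w)v^2,\qquad \partial v/\partial\eta=0,\qquad v(\cdot,0)=v_0,\label{eqv}\\
w_t=-g(w)v,\qquad w(\cdot,0)=w_0,\label{eqw}
\end{gather}
and $\partial v_0/\partial\eta=0$.

Let $\Phi$ solve $\Phi'=-g(\Phi)$, $\Phi(0)=K$. It is a smooth decreasing diffeomorphism of $[0,\infty)$ onto $(0,K]$. For $v\geqslant0$ the solution of \eqref{eqw} is
\begin{equation}\label{Y}
w=\Phi(Y),\qquad Y(x,t)=\Phi^{-1}(w_0(x))+\int_0^tv(x,s)\,ds .
\end{equation}
In particular $0<w\leqslant K$. If $v\in C^{l+2,l/2+1}(\overline\Omega_T)$ with $T<\infty$, then $Y$, $w$ and $u=ve^w$ lie in the same space. It is therefore enough to study nonnegative solutions $v$ of \eqref{eqv}, \eqref{Y} in this space.

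Set $\kappa=1/(\beta-1)$ if $\beta>1$, and $\kappa=1$ if $\beta=1$. From $\Phi'\leqslant-\Phi^\beta$ we get $\Phi(y)\leqslant C(1+y)^{-\kappa}$ in the first case and $\Phi(y)\leqslant Ke^{-y}$ in the second. Differentiating the equation for $\Phi$ gives $|\Phi^{(j)}|\leqslant C\Phi^{1+j(\beta-1)}$ for $j\leqslant3$. In both cases, therefore,
\begin{equation}\label{Phi}
|\Phi^{(j)}(y)|\leqslant C(1+y)^{-j-\kappa},\qquad y\geqslant0,\quad j=0,1,2,3 .
\end{equation}

\begin{proposition}\label{unique}
For $T<\infty$, problem \eqref{eqv}, \eqref{Y} has at most one nonnegative solution in $C^{l+2,l/2+1}(\overline\Omega_T)$.
\end{proposition}

\begin{proof}
Let $z=v_1-v_2$ be the difference of two solutions, and let $y=\|z\|_{H^1}^2$. The functions $v_i,Y_i,w_i$ and their gradients are bounded. Hence \eqref{Y} gives $\|w_1-w_2\|_{H^1}^2\leqslant C\int_0^ty$, and \eqref{eqv} gives $\|z_t-\Delta z\|_2^2\leqslant C(y+\int_0^ty)$. Testing with $z-\Delta z$ and using \eqref{diff}, we find $y'\leqslant C(y+\int_0^ty)$. Since $y(0)=0$, it follows that $y\equiv0$.
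\end{proof}

\section{Global existence in time}\label{global}

We now come to the theorem of Li\c{t}canu and Morales-Rodrigo.

\begin{theorem}\label{main}
Let $0<l<1$, $\delta\geqslant0$, $\beta\geqslant1$, and let $\Omega\subset\mathbb R^2$ be a bounded domain with $C^{l+2}$ boundary. For all data satisfying \eqref{data}, problem \eqref{eq1}--\eqref{ic} has exactly one global nonnegative solution with $u,w\in C^{l+2,l/2+1}(\overline\Omega_T)$ for every finite $T$. Moreover,
\[
|u|^{(l+2)}_{\Omega\times(0,\infty)}+|w|^{(l+2)}_{\Omega\times(0,\infty)}<\infty .
\]
\end{theorem}

In the next three subsections we fix $T<\infty$ and $\sigma\in[0,1]$. We let $v\in C^{l+2,l/2+1}(\overline\Omega_T)$ be a nonnegative solution of \eqref{eqv}, \eqref{Y} with $v_0$ replaced by $\sigma v_0$, and put $u=ve^w$. The constants may depend on $\Omega,l,\beta,\delta,u_0,w_0$, but not on $T$ or $\sigma$. By Theorem \ref{linear}, either $v\equiv0$ or $v>0$ for $t>0$. In the first case there is nothing to estimate, so we assume the second.

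\subsection{A Lyapunov function}

\begin{lemma}\label{entropy}
Let $D(t)=\int_\Omega|\nabla u|^2/u$. Then
\[
\int_0^TD\leqslant C,\qquad \|v\|_1\leqslant C,\qquad \|v\|_2^2\leqslant C(1+D).
\]
\end{lemma}

\begin{proof}
For $t>0$, equations \eqref{eq1}--\eqref{bc} give
\begin{align*}
\frac d{dt}\int_\Omega(u\ln u-u+1)&=-D+\int_\Omega\nabla u\cdot\nabla w-\delta\int_\Omega u(u-1)\ln u,\\
\frac d{dt}\int_\Omega\frac{|\nabla w|^2}{2w^\beta}&=-\int_\Omega\nabla u\cdot\nabla w-\frac\beta2\int_\Omega\frac uw|\nabla w|^2 .
\end{align*}
The two functionals on the left are nonnegative and continuous on $[0,T]$, and the derivative of their sum is at most $-D$. This bounds $\int_0^TD$. It also bounds $\|u\|_1$, because $s\leqslant s\ln s-s+e$ for $s\geqslant0$. Since $\|\nabla u\|_1^2\leqslant\|u\|_1D$, inequality \eqref{sob} yields $\|u\|_2^2\leqslant C(1+D)$. Finally, $v\leqslant u$.
\end{proof}

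\subsection{$H^1$ a priori estimate}

\begin{lemma}\label{H1}
We have $\|v(\cdot,t)\|_{H^1}\leqslant C$ for $0\leqslant t\leqslant T$.
\end{lemma}

\begin{proof}
Write \eqref{eqv} as $v_t=Lv+f$, where $Lv=e^{-w}\nabla\cdot(e^w\nabla v)$ and $|f|\leqslant C(v+v^2)$. Put $E=\int_\Omega e^w|\nabla v|^2$. By \eqref{sob} and the $L^1$ bound, $\|v\|_{H^1}^2\leqslant C(1+E)$. We apply \eqref{diff} with $\rho=e^w$. Since $w_t\leqslant0$,
\[
E'\leqslant-2\int_\Omega e^w(Lv+f)Lv\leqslant-\int_\Omega e^w(Lv)^2+\int_\Omega e^wf^2 .
\]
By Ladyzhenskaya's inequality and Lemma \ref{entropy},
\[
\int_\Omega e^wf^2\leqslant C\|v\|_2^2\big(1+\|v\|_{H^1}^2\big)\leqslant C_1(1+D)(1+E).
\]
Also $E=-\int_\Omega e^wv\,Lv$, so Young's inequality and Lemma \ref{entropy} give
\[
(C_1+1)E\leqslant\int_\Omega e^w(Lv)^2+C(1+D).
\]
Adding these inequalities, we obtain $E'+E\leqslant C_1DE+C(1+D)$. Hence
\[
E(t)\leqslant e^{C_1\int_0^TD}\Big(E(0)+C\int_0^te^{s-t}(1+D(s))\,ds\Big)\leqslant C,
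\]
and the lemma follows.
\end{proof}

\subsection{H\"older a priori estimate}

The next bound depends on $T$ only through a number $\lambda>0$ such that
\begin{equation}\label{lambda}
1+Y(x,t)\geqslant\lambda(1+t)\qquad\text{in }\Omega_T .
\end{equation}
Since $Y\geqslant0$, the value $\lambda=1/(1+T)$ is always admissible. This choice is enough for existence, and a better one will give the bound on the half-line.

\begin{proposition}\label{holder}
If \eqref{lambda} holds, then $|v|^{(l+2)}_{\Omega_T}\leqslant C(\lambda)$.
\end{proposition}

\begin{proof}
In this proof the constants may depend on $\lambda$. For $0<t\leqslant T$ define
\[
N(t)=\big(1+|v|^{(l+2)}_{\Omega_t}\big)^{1/(l+2)},\qquad
A(t)=1+\int_0^t(1+s)^{-1-\kappa}N(s)\,ds .
\]
Both functions are nondecreasing, and $1\leqslant A\leqslant CN$. We shall prove the reverse inequality $N\leqslant CA$. Gronwall's lemma then gives $A\leqslant e^{C/\kappa}$, which bounds $N(T)$.

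\emph{Step 1: pointwise bounds.} Apply \eqref{int1} to $\partial v/\partial x_i$ with $r=1/N(t)$, and then \eqref{int0} to $v$ with $r=N(t)^{-1/2}$. By Lemma \ref{H1}, at each time $t$,
\begin{equation}\label{pv}
v^2+|\nabla v|\leqslant CN,\qquad |D^2v|\leqslant CN^2 .
\end{equation}
Integration in time gives
\[
|\nabla Y|\leqslant C\Big(1+\int_0^tN\Big)\leqslant C(1+t)N,\qquad |D^2Y|\leqslant C(1+t)N^2 .
\]
By \eqref{Phi} and \eqref{lambda}, $|\Phi^{(j)}(Y)|\leqslant C(1+t)^{-j-\kappa}$. We insert these bounds into
\begin{gather*}
\nabla w=\Phi'(Y)\nabla Y,\qquad D^2w=\Phi'(Y)D^2Y+\Phi''(Y)\nabla Y\otimes\nabla Y,\\
w_t=-g(w)v,\qquad \nabla w_t=-g'(w)v\nabla w-g(w)\nabla v,
\end{gather*}
and obtain
\begin{equation}\label{pw}
|\nabla w|\leqslant CA,\qquad |D^2w|+|w_t|+|\nabla w_t|\leqslant CN^2 .
\end{equation}

\emph{Step 2: increments.} Fix $t$ and write $N=N(t)$, $A=A(t)$. By monotonicity, \eqref{pv} and \eqref{pw} hold throughout $\Omega_t$ with these values. Thus
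\[
F:=v_t-\Delta v=\nabla w\cdot\nabla v+\delta v+h(w)v^2\qquad\text{satisfies}\qquad |F|\leqslant CAN .
\]

Let $P,P'\in\overline\Omega_t$ be at parabolic distance $d\leqslant1/N$. Then each of $v,w,\nabla v,\nabla w$ changes by at most $CN^2d$ between $P$ and $P'$. For increments in $x$, and for increments of $w$ and $\nabla w$ in time, this follows from \eqref{pv} and \eqref{pw}. By the definition of $N$, the time increments of $v$ and $\nabla v$ are at most $N^{l+2}d^2$ and $N^{l+2}d^{\,l+1}$, and neither exceeds $N^2d$.

The partial derivatives of $F$ with respect to $v,w,\nabla v,\nabla w$ are bounded by $CN$ on the range allowed by \eqref{pv}, \eqref{pw} and $0<w\leqslant K$. Therefore $|F(P)-F(P')|\leqslant CN^3d$. This remains true for $d>1/N$, since $|F|\leqslant CN^2$. Consequently, for all $P,P'\in\overline\Omega_t$,
\[
|F(P)-F(P')|\leqslant C\min\{AN,\,N^3d\}\leqslant C(AN)^{1-l}N^{3l}d^{\,l}.
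\]
The same bounds hold with $v$ in place of $F$.

\emph{Step 3: the Schauder estimate.} Lemma \ref{schauder} on $\Omega_t$ now yields
\[
N^{l+2}\leqslant C\big(1+|F|^{(l)}_{\Omega_t}+|v|^{(l)}_{\Omega_t}\big)\leqslant CA^{1-l}N^{1+2l}.
\]
Hence $N^{1-l}\leqslant CA^{1-l}$, that is, $N\leqslant CA$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Existence.} Fix $T<\infty$, and extend $\Phi$ to a smooth positive function on $\mathbb R$. Let $X$ be the Banach space of functions $z$ such that $z,\nabla z\in C^{l,l/2}(\overline\Omega_T)$. For $z\in X$, define $w_z$ by \eqref{Y} with $z$ in place of $v$. Let $S(z)=v$ be the solution of the linear problem
\[
v_t=\Delta v+\nabla w_z\cdot\nabla v+\big(\delta+h(w_z)z\big)v,\qquad \partial v/\partial\eta=0,\qquad v(\cdot,0)=v_0 .
\]

When $z$ ranges over a bounded subset of $X$, the coefficients are bounded in $C^{l,l/2}(\overline\Omega_T)$. By Theorem \ref{linear}, $S(z)$ is then bounded in $C^{l+2,l/2+1}(\overline\Omega_T)$, which embeds compactly in $X$ and in $C^{2,1}(\overline\Omega_T)$. If $z_n\to z$ in $X$, the coefficients converge uniformly. Every limit point of $S(z_n)$ thus solves the problem defining $S(z)$, and so equals $S(z)$. Hence $S$ is continuous and compact.

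Suppose that $v=\sigma S(v)$ with $0\leqslant\sigma\leqslant1$. By linearity, $v$ solves the problem above with $z=v$ and initial value $\sigma v_0$. In particular $v\geqslant0$. Proposition \ref{holder} with $\lambda=1/(1+T)$ bounds $v$ in $X$ independently of $\sigma$. By Theorem \ref{LS}, $S$ has a fixed point, which is a nonnegative solution of \eqref{eqv}, \eqref{Y} on $\Omega_T$. By Proposition \ref{unique}, the solutions obtained for different $T$ agree and define the unique global solution.

\medskip
\emph{Bound on the half-line.} If $u_0\equiv0$, the solution is $(0,w_0)$. Otherwise
\[
\gamma:=\min\Big\{e^{-K},\ \min_{\overline\Omega}v(\cdot,1)\Big\}>0 .
\]
The function $z=v-\gamma$ satisfies
\[
z_t-\Delta z-\nabla w\cdot\nabla z+\delta e^wv\,z=g(w)v^2+\delta v(1-\gamma e^w)\geqslant0,
\]
so the maximum principle gives
\begin{equation}\label{lower}
v\geqslant\gamma\qquad\text{for }t\geqslant1 .
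\end{equation}
Thus $Y\geqslant\gamma(t-1)_+$, and \eqref{lambda} holds for every $T$ with $\lambda=\gamma/2$. By Proposition \ref{holder}, $|v|^{(l+2)}_{\Omega\times(0,\infty)}<\infty$.

On $Q_n=\Omega\times(n,n+1)$, $n=0,1,\dots$, we then have $|Y|^{(l+2)}_{Q_n}\leqslant C(1+n)$ and $1+Y\geqslant\lambda(1+n)$. The chain rule and \eqref{Phi} give
\begin{equation}\label{wdecay}
|w|^{(l+2)}_{Q_n}\leqslant C\sum_{j=0}^3(1+n)^{-j-\kappa}\big(|Y|^{(l+2)}_{Q_n}\big)^j\leqslant C(1+n)^{-\kappa}.
\end{equation}
Hence $w$ and $u=ve^w$ also have finite norms on $\Omega\times(0,\infty)$.\ \rule{0.5em}{0.5em}

\section{Asymptotic behavior of global solutions}\label{asymptotic}

Exponential convergence for $\beta=1$ and polynomial convergence for $\beta>1$ were established in \cite[Section 5]{LM} for $u_0$ bounded away from zero. Both follow quickly from the estimates above, and it suffices that $u_0\not\equiv0$.

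\begin{proposition}
Under the hypotheses of Theorem \ref{main}, let $u_0\not\equiv0$. Put $u_\infty=1$ if $\delta>0$, and $u_\infty=|\Omega|^{-1}\int_\Omega u_0$ if $\delta=0$. There are $C,\nu>0$ such that
\[
\|u(\cdot,t)-u_\infty\|_2+\|w(\cdot,t)\|_{W^{1,\infty}}\leqslant
\begin{cases}
Ce^{-\nu t}&\text{if }\beta=1,\\
C(1+t)^{-1/(\beta-1)}&\text{if }\beta>1.
\end{cases}
\]
\end{proposition}

\begin{proof}
For $\beta>1$ the bound for $w$ follows from \eqref{wdecay}. For $\beta=1$ it follows from $\Phi(y)+|\Phi'(y)|\leqslant Ce^{-y}$, $Y\geqslant\gamma(t-1)$ and $|\nabla Y|\leqslant C(1+t)$.

Put $y=\|u-u_\infty\|_2^2$ and test \eqref{eq1} with $u-u_\infty$. As $u$ is bounded,
\[
y'+\|\nabla u\|_2^2+2\delta\int_\Omega u(u-1)^2\leqslant C\|\nabla w\|_2^2 .
\]
If $\delta=0$, the mean of $u$ equals $u_\infty$ at all times and we use Poincar\'e's inequality. If $\delta>0$, we use $u\geqslant v$ and \eqref{lower}. In either case $y'+cy\leqslant C\|\nabla w\|_2^2$ for $t\geqslant1$, with some $c>0$. Integrating this inequality gives the bound for $u$.
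\end{proof}

\begin{thebibliography}{99}

\bibitem{CPZ1} L. Corrias, B. Perthame, H. Zaag, A chemotaxis model motivated by angiogenesis, \emph{C. R. Math. Acad. Sci. Paris} 336 (2003), 141--146.

\bibitem{CPZ2} L. Corrias, B. Perthame, H. Zaag, Global solutions of some chemotaxis and angiogenesis systems in high space dimensions, \emph{Milan J. Math.} 72 (2004), 1--28.

\bibitem{FT} A. Friedman, J. I. Tello, Stability of solutions of chemotaxis equations in reinforced random walks, \emph{J. Math. Anal. Appl.} 272 (2002), 138--163.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{H} F. Heihoff, Global solutions to a haptotaxis system with a potentially degenerate diffusion tensor in two and three dimensions, arXiv:2202.07112.

\bibitem{KS} E. F. Keller, L. A. Segel, Traveling bands of chemotactic bacteria: a theoretical analysis, \emph{J. Theoret. Biol.} 30 (1971), 235--248.

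\bibitem{L} O. A. Ladyzhenskaya, \emph{The Mathematical Theory of Viscous Incompressible Flow}, 2nd ed., Gordon and Breach, 1969.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Transl. Math. Monographs 23, Amer. Math. Soc., 1968.

\bibitem{LM} G. Li\c{t}canu, C. Morales-Rodrigo, Global solutions and asymptotic behavior for a parabolic degenerate coupled system arising from biology, \emph{Nonlinear Anal.} 72 (2010), 77--98. We follow the numbering of arXiv:0902.4531.

\bibitem{MX} B. Mao, T. Xiang, A critical-mass phenomenon in a 2D chemotaxis-haptotaxis system, arXiv:2611.41518.

\bibitem{PW} P. Y. H. Pang, Y. Wang, Asymptotic behavior of solutions to a tumor angiogenesis model with chemotaxis--haptotaxis, arXiv:1903.10835.

\bibitem{PrW} M. H. Protter, H. F. Weinberger, \emph{Maximum Principles in Differential Equations}, Prentice-Hall, 1967.

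\bibitem{R} M. Rascle, Sur une \'equation int\'egro-diff\'erentielle non lin\'eaire issue de la biologie, \emph{J. Differential Equations} 32 (1979), 420--453.

\bibitem{TW} Y. Tao, M. Winkler, Energy-type estimates and global solvability in a two-dimensional chemotaxis-haptotaxis model with remodeling of non-diffusible attractant, \emph{J. Differential Equations} 257 (2014), 784--815.

\bibitem{WW} J. Wang, M. Wang, Global solvability of a predator-prey model with predator-taxis and prey-taxis, arXiv:2108.00579.

\end{thebibliography}

\end{document}
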